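\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.0cm]{geometry}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\mz}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{On isomorphisms of $m$-Cayley digraphs:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $m$-Cayley digraph of a finite group $G$ is a digraph on which $G$ acts semiregularly with $m$ vertex orbits. Zhang, Feng, Yin and Zhou extended the Cayley isomorphism problem to these digraphs. They determined the $m$CI- and $m$DCI-groups for $m\geq 2$, and the $m$PCI- and $m$PDCI-groups for $m\geq 4$. Their proof rests on computer calculations, a long case analysis for the dihedral group of order $6$, and an earlier classification of $2$CI-groups. We give a short, self-contained proof of the whole classification that needs none of these. All but one elementary family of the required counterexamples come from a single doubling construction. The groups $\mz_3$ and $D_6$ are handled together by comparing sums in $\mz_3$ around the cycles of a quotient graph. No group theory beyond Sylow's theorem is used.

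\bigskip
\noindent{\bf Keywords:} $m$-Cayley digraph, Cayley isomorphism, semiregular group, voltage assignment.\\
{\bf 2020 Mathematics Subject Classification:} 05C25, 05C60, 20B25.
\end{abstract}

\section{Introduction}\label{sec1}

Groups and digraphs in this paper are finite, and digraphs have neither loops nor multiple arcs. A graph is a digraph whose arc set is symmetric. Let $G$ be a group and $m$ a positive integer. Let $V$ be the disjoint union of $m$ copies $G_i=\{x_i: x\in G\}$ of $G$, which we call the \emph{blocks}. Given \emph{connection sets} $S_{i,j}\subseteq G$ for $1\leq i,j\leq m$, with $1\notin S_{i,i}$, the \emph{$m$-Cayley digraph} $\Cay(G,S_{i,j})$ has vertex set $V$ and arcs
\[
(x_i,(sx)_j),\qquad x\in G,\ s\in S_{i,j},\ 1\leq i,j\leq m.
\]
It is a graph when $S_{j,i}=S_{i,j}^{-1}$ for all $i,j$, and it is called an \emph{$m$-PCayley digraph} when every $S_{i,i}$ is empty. The permutations $R(g):x_i\mapsto (xg)_i$ form a semiregular group $R(G)$ of automorphisms whose orbits are the blocks.

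Write $N$ for the normalizer of $R(G)$ in the symmetric group on $V$. We call two $m$-Cayley digraphs $\Gamma$ and $\Sigma$ of $G$ \emph{equivalent} if $\Gamma^n=\Sigma$ for some $n\in N$. A \emph{$p$-isomorphism} is an isomorphism that permutes the blocks. We are concerned with the following properties of $G$, introduced in~\cite{ZFYZ}.
\begin{itemize}
\item $G$ is \emph{$m$CI} (resp.\ \emph{$m$DCI}) if any two isomorphic $m$-Cayley graphs (resp.\ digraphs) of $G$ are equivalent.
\item $G$ is \emph{$m$PCI} (resp.\ \emph{$m$PDCI}) if any two $p$-isomorphic $m$-PCayley graphs (resp.\ digraphs) of $G$ are equivalent.
\end{itemize}
Thus $m$DCI implies $m$CI, and $m$PDCI implies $m$PCI.

The $1$CI- and $1$DCI-groups are the classical CI- and DCI-groups, whose study goes back to \'Ad\'am~\cite{Adam} and Babai~\cite{Babai}. They have not been classified; see~\cite{Li} for a survey and~\cite{Palfy} for the current list of candidates for DCI-groups. Much more is known when there are several blocks. Arezoomand and Taeri~\cite{AT} showed that the only $2$CI-groups are $1$ and $\mz_3$. Zhang, Feng, Yin and Zhou~\cite[Theorems~5.4 and~5.10]{ZFYZ} then obtained the following classification.
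\begin{itemize}
\item Let $m\geq 2$. The $m$CI-groups are the trivial group and, when $m=2$, the group $\mz_3$. The only $m$DCI-group is the trivial group (Theorem~\ref{th:CI} below).
\item Let $m\geq 4$. The $m$PCI-groups are $1$, $\mz_2$ and, when $m\leq 5$, the groups $\mz_3$ and $D_6$. The only $m$PDCI-groups are $1$ and $\mz_2$ (Theorem~\ref{th:PCI} below).
\end{itemize}
Their sequel~\cite{ZFZY} quotes this classification and turns to $2$PCI-groups. We know of no proof of the classification other than the original one.

That proof starts from two analogues of Babai's conjugacy criterion, a reduction from $m$ to $m-1$, and a wreath product argument showing that the $m$PCI property passes to subgroups for $m\geq 3$. Several small groups are then excluded with {\sc Magma}. The longest step shows that $D_6$ is $5$PCI. It uses the permutation groups of degree $6$ with a regular dihedral subgroup, the possible subgraphs between two blocks, and further computations. The classification of $2$CI-groups is quoted from~\cite{AT}.

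In this paper we prove the full classification, including the theorem of Arezoomand and Taeri, without any of these tools. There are two main arguments.

For the counterexamples, we link two copies of a digraph and twist one copy by an automorphism of a subgroup of $G$ (Lemma~\ref{lem:double}). This is modelled on the examples in~\cite[Section~5]{ZFYZ}, most of which consist of two pieces joined by complete bipartite graphs. The new point is to link every block to its own copy. The two digraphs are then told apart by the symmetry exchanging the copies, so no automorphism group has to be computed. The argument works directly in $G$ and allows spare blocks, which makes both reduction theorems unnecessary.

For $\mz_3$ and $D_6$, we pass to the orbits of the subgroup of order $3$ (Lemma~\ref{lem:five}). Two ingredients come from the treatment of $\mz_3$ in~\cite[Lemma~5.9]{ZFYZ}: the reduction to matchings, and the observation that five blocks leave no room for two disjoint sets of three. The use of Sylow's theorem to align orbits is standard for CI-problems; see, for instance, \cite[Section~4]{DMS}. We record the matchings by voltages in the sense of Gross and Tucker~\cite{GT}, and compare them as in the theory of isomorphisms of coverings~\cite{Hofmeister,KL}. The new point is that an involution of $D_6$ negates all voltages. As a result, cycles within two blocks have voltage zero, and $D_6$ needs only one more step than $\mz_3$, namely averaging over that involution.

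Section~\ref{sec2} describes the elements of $N$, and Section~\ref{sec3} gives the doubling construction. The classification is proved in Section~\ref{sec4}.

As for notation, permutations act on the right and $g^h=h^{-1}gh$. We write $\mz_r$ for the cyclic group of order $r$, $D_6$ for the dihedral group of order $6$, and $\Sym_m$ for the symmetric group on $\{1,\ldots,m\}$. In each construction, connection sets that are not mentioned are empty.

\section{The normalizer of $R(G)$}\label{sec2}

The following description is contained in~\cite[Theorem~2.3 and Eq.~(4.1)]{ZFYZ}. We include a direct proof.

\begin{lem}\label{lem:N}
The group $N$ consists of the permutations
\begin{equation}\label{eq:n}
n:\ x_i\mapsto (g_ix^\beta)_{i^\sigma},\qquad\text{where } g_1,\ldots,g_m\in G,\ \beta\in\Aut(G),\ \sigma\in\Sym_m.
\end{equation}
This permutation centralizes $R(G)$ if and only if $\beta=1$. It maps $\Cay(G,S_{i,j})$ to $\Cay(G,T_{i,j})$, where
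\begin{equation}\label{eq:sets}
T_{i^\sigma,j^\sigma}=g_jS_{i,j}^\beta g_i^{-1}.
\end{equation}
\end{lem}

\begin{proof}
A permutation of the form~\eqref{eq:n} satisfies $R(x)n=nR(x^\beta)$ for all $x\in G$. So it lies in $N$, and it centralizes $R(G)$ exactly when $\beta=1$. Conversely, every $n\in N$ satisfies this identity for some $\beta\in\Aut(G)$ and permutes the orbits of $R(G)$. Writing $(1_i)^n=(g_i)_{i^\sigma}$, we get $(x_i)^n=(1_i)^{R(x)n}=(1_i)^{nR(x^\beta)}=(g_ix^\beta)_{i^\sigma}$. Finally, $n$ sends $(x_i,(sx)_j)$ to $(y_{i^\sigma},(g_js^\beta g_i^{-1}y)_{j^\sigma})$ with $y=g_ix^\beta$, which gives~\eqref{eq:sets}.
\end{proof}

\section{A doubling construction for $m$-Cayley digraphs}\label{sec3}

In this section we construct pairs of $m$-Cayley digraphs that are $p$-isomorphic but not equivalent.

\begin{lem}\label{lem:double}
Let $K\leq H\leq G$, and let $\alpha\in\Aut(H)$ satisfy $h^\alpha\in Kh$ for all $h\in H$. Let $U_{i,j}\subseteq H$ for $1\leq i,j\leq k$, with $1\notin U_{i,i}$. Assume that
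\begin{itemize}
\item[\rm (a)] no $U_{i,j}$ with $i\neq j$ is a coset of a subgroup of order $|K|$;
\item[\rm (b)] there are no $z_1,\ldots,z_k\in K$ such that $U_{i,j}^\alpha=z_jU_{i,j}z_i^{-1}$ for all $i,j$.
\end{itemize}
Then for every $m\geq 2k$ there are two $p$-isomorphic $m$-Cayley digraphs of $G$ that are not equivalent. They are graphs if $U_{j,i}=U_{i,j}^{-1}$ for all $i,j$, and they are $m$-PCayley if every $U_{i,i}$ is empty.
\end{lem}

\begin{proof}
In this proof $i$ and $j$ range over $\{1,\ldots,k\}$, and $i'=i+k$. Define $m$-Cayley digraphs $\Gamma$ and $\Sigma$ of $G$ by the connection sets
\[
\begin{array}{llll}
\Gamma:\quad & S_{i,j}=U_{i,j},\quad & S_{i',j'}=U_{i,j},\quad & S_{i,i'}=S_{i',i}=K;\\[3pt]
\Sigma: & T_{i,j}=U_{i,j}, & T_{i',j'}=U_{i,j}^\alpha, & T_{i,i'}=T_{i',i}=K.
\end{array}
\]
The last assertion of the lemma is clear. In both digraphs, $x_i$ and $y_{i'}$ are adjacent exactly when $Kx=Ky$.

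Fix a right transversal of $H$ in $G$. Define a permutation $\theta$ of $G$ by $(hr)^\theta=h^\alpha r$, for $h\in H$ and $r$ in the transversal. Then $(sx)^\theta=s^\alpha x^\theta$ and $Kx^\theta=Kx$ for all $s\in H$ and $x\in G$. So applying $\theta$ on every block $G_{i'}$, and the identity on the other blocks, gives a $p$-isomorphism from $\Gamma$ to $\Sigma$.

Suppose that $\Gamma^n=\Sigma$ for some $n\in N$. The operation in~\eqref{eq:sets} takes a coset of a subgroup of order $|K|$ to another such coset. By~(a), the only pairs of distinct blocks joined by such a coset, in $\Gamma$ or in $\Sigma$, are the pairs $\{G_i,G_{i'}\}$. Hence $n$ permutes these pairs.

Let $\tau$ interchange $x_i$ and $x_{i'}$ for all $x$ and $i$, and fix the remaining vertices. Then $\tau$ is an automorphism of $\Gamma$ that centralizes $R(G)$ and sends each vertex of each $G_i\cup G_{i'}$ to a neighbour in the other block of the pair. Therefore $\tau^n$ is an automorphism of $\Sigma$ with the same two properties. By Lemma~\ref{lem:N}, it maps $x_i$ to $(z_ix)_{i'}$ for all $x\in G$, where $z_i\in T_{i,i'}=K$. Applying~\eqref{eq:sets} to $\tau^n$ gives
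\[
U_{i,j}^\alpha=T_{i',j'}=z_jT_{i,j}z_i^{-1}=z_jU_{i,j}z_i^{-1},
\]
contrary to~(b).
\end{proof}

Let $\F$ consist of the groups $\mz_2^2$, $\mz_3^2$, $\mz_9$, and $\mz_p$ for the primes $p\geq 5$.

\begin{cor}\label{cor:table}
If $G$ has a subgroup $H$ as in some row of Table~\ref{tab}, then the last entry of that row holds for $G$.
\end{cor}

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|l|l|}\hline
Row & $H$ & $K$ & $k$ & Non-empty sets $U_{i,j}$ & Conclusion\\ \hline
1 & in $\F$ & $H$ & $1$ & $U_{1,1}=\{x,x^{-1}\}$ & not $m$CI for $m\geq 2$\\ \hline
2 & $\mz_3$ & $H$ & $1$ & $U_{1,1}=\{x\}$ & not $m$DCI for $m\geq 2$\\ \hline
3 & in $\F$ & $H$ & $2$ & $U_{1,2}=U_{2,1}^{-1}=\{1,x\}$ & not $m$PCI for $m\geq 4$\\ \hline
4 & $\mz_4$, $\mz_6$ & $\langle x^2\rangle$ & $2$ & $U_{1,2}=U_{2,1}^{-1}=\{1,x\}$ & not $m$PCI for $m\geq 4$\\ \hline
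5 & $\mz_3$ & $H$ & $2$ & $U_{1,2}=\{1\}$, $U_{2,1}=\{x\}$ & not $m$PDCI for $m\geq 4$\\ \hline
6 & $\mz_3$ & $H$ & $3$ & $U_{1,2}=U_{2,1}=U_{2,3}=U_{3,2}=\{1\}$, & not $m$PCI for $m\geq 6$\\
 & & & & $U_{3,1}=U_{1,3}^{-1}=\{x\}$ & \\ \hline
\end{tabular}
\caption{Applications of Lemma~\ref{lem:double}}\label{tab}
\end{table}

\begin{proof}
For $H\in\F$, choose $x\in H$ and $\alpha\in\Aut(H)$ with $x^\alpha\notin\{x,x^{-1}\}$: take a generator and the squaring map if $H$ is cyclic, and otherwise let $\alpha$ interchange two generators $x$ and $y$. For $H=\mz_3$, $\mz_4$ or $\mz_6$, let $x$ be a generator and let $\alpha$ be inversion. In every row $H$ is abelian, $x^\alpha\neq x$, and $h^\alpha\in Kh$ for all $h\in H$.

Condition~(a) of Lemma~\ref{lem:double} is vacuous in Rows~1 and~2. It holds in Rows~3, 5 and~6 because $|U_{i,j}|<|K|$. It holds in Row~4 because $\{1,x\}$ and $\{1,x^{-1}\}$ contain $1$ and are not subgroups.

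To check~(b), suppose that such elements $z_i\in K$ exist. In Rows~1 and~2 we get $x^\alpha\in U_{1,1}$, which is false. In Rows~3 and~4 we get $\{1,x^\alpha\}=\{z,zx\}$ with $z=z_2z_1^{-1}\in K$. As $x^\alpha\neq x$, this forces $x^\alpha=z=x^{-1}$, which contradicts $x^\alpha\neq x^{-1}$ in Row~3 and $x\notin K$ in Row~4. In Rows~5 and~6 the sets $\{1\}$ force all the $z_i$ to be equal, and then $U_{k,1}=\{x\}$ gives $x^\alpha=x$, which is false.
\end{proof}

\section{Classification of the groups}\label{sec4}

\subsection{$m$CI- and $m$DCI-groups}

\begin{theorem}\label{th:CI}
Let $G$ be a finite group and let $m\geq 2$.
\begin{itemize}
\item[\rm (1)] $G$ is $m$CI if and only if $G=1$, or $G\cong\mz_3$ and $m=2$.
\item[\rm (2)] $G$ is $m$DCI if and only if it is trivial.
\end{itemize}
\end{theorem}

\begin{proof}
If $G=1$, then $N$ is the whole symmetric group on $V$, so $G$ is $m$DCI and $m$CI.

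Let $G=\mz_3$, and let $\Gamma=\Cay(G,S_{i,j})$ and $\Sigma=\Cay(G,T_{i,j})$ be isomorphic $2$-Cayley graphs. Each block induces a triangle or has no edges. The number of blocks inducing a triangle is an isomorphism invariant: it is $1$ if the graph is not regular, $2$ if the graph is regular and contains a triangle, and $0$ otherwise. After interchanging the blocks of $\Sigma$ if necessary, we thus have $T_{1,1}=S_{1,1}$ and $T_{2,2}=S_{2,2}$. Counting edges gives $|T_{1,2}|=|S_{1,2}|$. Subsets of $\mz_3$ of equal size are translates of each other, so $T_{1,2}=gS_{1,2}$ for some $g\in G$. Now~\eqref{eq:sets}, with $g_1=1$, $g_2=g$ and trivial $\beta$ and $\sigma$, shows that $\Gamma$ and $\Sigma$ are equivalent. Hence $\mz_3$ is $2$CI.

Conversely, let $G\neq 1$ be $m$CI, and suppose that $G$ has a subgroup $H$ of prime order $p\leq m$. Put $S_{i,i}=H\setminus\{1\}$ for $i\leq p$, and $T_{i,j}=\{1\}$ for distinct $i,j\leq p$. Each of $\Cay(G,S_{i,j})$ and $\Cay(G,T_{i,j})$ consists of $|G|$ disjoint complete graphs of order $p$ and $(m-p)|G|$ isolated vertices. They are not equivalent, since only the first has edges inside blocks. This contradiction shows that every prime divisor of $|G|$ exceeds $m$. By Row~1 of Table~\ref{tab}, $|G|$ is divisible neither by $9$ nor by a prime $p\geq 5$. Hence $|G|=3$ and $m=2$. This proves~(1), and (2) follows from~(1) and Row~2.
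\end{proof}

\subsection{$m$PCI- and $m$PDCI-groups}

We first treat the two exceptional groups.

\begin{lem}\label{lem:five}
If $m\leq 5$, then $\mz_3$ and $D_6$ are $m$PCI.
\end{lem}

\begin{proof}
Let $G=\langle a\rangle\cong\mz_3$ or $G=\langle a,b\mid a^3=b^2=1,\ a^b=a^{-1}\rangle\cong D_6$. When $G\cong\mz_3$, everything below that involves $b$ or a bar is to be ignored. Call the orbits of $B=\langle R(a)\rangle$ \emph{triples}, so that each block consists of one or two triples. Let $f$ be a $p$-isomorphism from $\Gamma$ to $\Sigma$, where $\Gamma$ and $\Sigma$ are $m$-PCayley graphs of $G$. In proving that they are equivalent, we are free to replace $(f,\Sigma)$ by $(fn,\Sigma^n)$ for any $n\in N$.

\medskip
\noindent{\bf Claim 1:} We may assume that $f$ fixes every triple setwise.

\smallskip
After permuting the blocks of $\Sigma$, we may assume that $f$ fixes every block. Then $B$ and $B^f$ both lie in the group $A$ of automorphisms of $\Sigma$ fixing every block. Let $P$ be a Sylow $3$-subgroup of $A$ containing $B$. By Sylow's theorem, we may multiply $f$ by an element of $A$ so that $B^f\leq P$. An orbit of $P$ is a union of triples, and its length is a power of $3$ not exceeding $6$, so it is a single triple. The image of a triple under $f$ is an orbit of $B^f\leq P$, and hence is a triple. Finally, whenever $f$ interchanges the two triples of a block $G_i$, we follow $f$ by the element of $N$ that acts as $x_i\mapsto (bx)_i$ on $G_i$ and trivially elsewhere. This proves Claim~1.

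\medskip
Denote the vertex $(b^ea^t)_i$ by $(u,t)$, where $u$ is the triple containing it and $t$ is an integer modulo $3$. Let $\bar u$ be the other triple in the block of $u$. Then
\[
R(a):(u,t)\mapsto(u,t+1),\qquad R(b):(u,t)\mapsto(\bar u,-t).
\]
The edges of $\Gamma$ between two triples $u$ and $v$ are permuted by $R(a)$, so there are $0$, $3$, $6$ or $9$ of them. By Claim~1, the number is the same in $\Sigma$. Let $Q$ be the graph on the set of triples in which $u$ and $v$ are adjacent when this number is $3$ or $6$. In that case the three edges, or respectively the three non-edges, between $u$ and $v$ form a perfect matching. For suitable $\varphi(u,v),\psi(u,v)\in\mz_3$, it matches
\[
(u,t)\text{ with }(v,t+\varphi(u,v))\text{ in }\Gamma,\qquad (u,t)\text{ with }(v,t+\psi(u,v))\text{ in }\Sigma.
\]
Since $\Gamma$ and $\Sigma$ are undirected and admit $R(b)$, the map $u\mapsto\bar u$ is an automorphism of $Q$, and
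\begin{equation}\label{eq:odd}
\varphi(v,u)=\varphi(\bar u,\bar v)=-\varphi(u,v),\qquad \psi(v,u)=\psi(\bar u,\bar v)=-\psi(u,v).
\end{equation}

Every permutation of $\mz_3$ is affine. So a permutation of $V$ fixing all triples has the form $(u,t)\mapsto(u,\eps_ut+c_u)$, with $\eps_u=\pm1$ and $c_u\in\mz_3$. It maps $\Gamma$ to $\Sigma$ exactly when, for every edge $uv$ of $Q$, it maps the first of the above matchings to the second. This says that $\eps_v(t+\varphi(u,v))+c_v=\eps_ut+c_u+\psi(u,v)$ for all $t$, that is,
\begin{equation}\label{eq:iso}
\eps_u=\eps_v\quad\text{and}\quad \psi(u,v)-\eps_u\varphi(u,v)=c_v-c_u\qquad\text{for every edge $uv$ of $Q$.}
\end{equation}
For a cycle $W$ of $Q$ with a chosen direction, let $\varphi(W)$ and $\psi(W)$ be the sums of $\varphi$ and $\psi$ along $W$.

\medskip
\noindent{\bf Claim 2:} There is a sign $\eps=\pm1$ such that $\psi(W)=\eps\varphi(W)$ for every cycle $W$ of $Q$.

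\smallskip
Apply~\eqref{eq:iso} to $f$. The signs $\eps_u$ of $f$ are constant along each cycle $W$, and summing gives $\psi(W)=\eps_u\varphi(W)$ for $u$ on $W$. If $\varphi(W)=0$, then either sign works for $W$. So we need only consider the \emph{unbalanced} cycles, those with $\varphi(W)\neq0$, and we may assume that there is one, say $W_0$. Let $\eps$ be the sign of $f$ on $W_0$.

Every unbalanced cycle meets at least three blocks. Indeed, $Q$ has no edge inside a block, so a cycle within two blocks occurs only for $G\cong D_6$ and has the form $(u,v,\bar u,\bar v)$. By~\eqref{eq:odd}, its sum is
\[
\bigl(\varphi(u,v)+\varphi(\bar u,\bar v)\bigr)+\bigl(\varphi(v,\bar u)+\varphi(\bar v,u)\bigr)=0.
\]
Since $m\leq5$, every unbalanced cycle $W$ therefore meets a block that $W_0$ meets. Then $W$ or its image $\overline{W}$ shares a vertex with $W_0$, and so $\psi(W)=\eps\varphi(W)$ or $\psi(\overline{W})=\eps\varphi(\overline{W})$. These two equations are equivalent by~\eqref{eq:odd}. This proves Claim~2.

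\medskip
By Claim~2, there are elements $d_u\in\mz_3$ such that
\begin{equation}\label{eq:d}
\psi(u,v)-\eps\varphi(u,v)=d_v-d_u\qquad\text{for every edge $uv$ of $Q$.}
\end{equation}
To find them, solve~\eqref{eq:d} on a spanning forest of $Q$; each remaining edge closes a cycle, along which $\psi-\eps\varphi$ sums to $0$. By~\eqref{eq:odd}, the function $u\mapsto-d_{\bar u}$ also solves~\eqref{eq:d}. As $2$ is invertible modulo $3$, so does the average $u\mapsto(d_u-d_{\bar u})/2$. We may thus assume that $d_{\bar u}=-d_u$ for all $u$. Now define
\[
n:(u,t)\mapsto(u,\eps t+d_u).
\]
By~\eqref{eq:iso} and~\eqref{eq:d}, we have $\Gamma^n=\Sigma$. Moreover, $R(a)^n=R(a)^\eps$, and $d_{\bar u}=-d_u$ gives $R(b)^n=R(b)$. Hence $n\in N$, so $\Gamma$ and $\Sigma$ are equivalent.
\end{proof}

\begin{theorem}\label{th:PCI}
Let $G$ be a finite group and let $m\geq 4$.
\begin{itemize}
\item[\rm (1)] $G$ is $m$PCI if and only if $|G|\leq 2$, or $m\in\{4,5\}$ and $G$ is isomorphic to $\mz_3$ or $D_6$.
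\item[\rm (2)] $G$ is $m$PDCI if and only if $|G|\leq 2$.
\end{itemize}
\end{theorem}

\begin{proof}
If $|G|\leq2$, then $R(G)$ is trivial or is generated by the involution interchanging the two vertices of each block. So every $p$-isomorphism centralizes $R(G)$, and $G$ is $m$PDCI and $m$PCI. Together with Lemma~\ref{lem:five}, this proves sufficiency in both parts.

Conversely, let $G$ be $m$PCI. By Rows~3 and~4 of Table~\ref{tab}, $G$ has no subgroup of order $4$, of order $9$, or of prime order $p\geq5$. By Sylow's theorem, $|G|$ divides $6$. Row~4 also excludes $\mz_6$, which leaves $1$, $\mz_2$, $\mz_3$ and $D_6$. The last two groups contain $\mz_3$. They are therefore not $m$PCI for $m\geq6$ by Row~6, and not $m$PDCI by Row~5. Since every $m$PDCI-group is $m$PCI, necessity follows in both parts.
\end{proof}

\end{document}
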